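\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{On Finding $\ell$-th Smallest Perfect Matchings for Large $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k_1<k_2<\cdots$ be the distinct weights of the perfect matchings of a graph whose edge-weights are encoded in binary. El Maalouly, Haslebacher, Taubner, and Wulf showed how to find a perfect matching of weight $k_\ell$ in time $n^{\bigO(\ell)}$.

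Our main result removes $\ell$ from the exponent in bipartite graphs: we give a randomized algorithm whose running time is polynomial in both the input size and $\ell$. A sublinear dependence on $\ell$ would contradict the randomized Strong Exponential Time Hypothesis. Randomness is used only for polynomial identity testing. On planar bipartite graphs, the algorithm is deterministic and also counts the matchings of weight $k_\ell$.

In general graphs, we approximate $k_\ell-k_1$ within a factor of $1+\varepsilon$ in randomized time polynomial in the input size, $\ell$, and $1/\varepsilon$. We also compute $k_\ell$ exactly in time polynomial in the input size, $1/\varepsilon$, and the number of distinct weights up to $k_1+(1+\varepsilon)(k_\ell-k_1)$. Whether polynomial dependence on $\ell$ alone suffices for the exact problem in general graphs remains open.
\end{abstract}

\section{Introduction}
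\label{sec:intro}

Algebraic algorithms solve several combinatorial problems for which no other efficient method is known. They typically store the weight of a solution in the exponent of a variable, and so they are efficient only if the weights are small. It is natural to ask whether it is enough for the relevant weights to be \emph{few}.

A prominent test case is Exact-Weight Perfect Matching (EWPM), which asks whether a weighted graph has a perfect matching of a prescribed weight~\cite{PY}. With unary weights, the problem is equivalent to Exact Matching (EM), the special case of weights $0$ and $1$, and Mulmuley, Vazirani, and Vazirani~\cite{MVV} solved it in randomized polynomial time. With binary weights, it is \textsf{NP}-hard already on disjoint unions of four-cycles, where it is Subset Sum.

El Maalouly, Haslebacher, Taubner, and Wulf~\cite{EHTW} proposed to measure the difficulty of a target by its rank. Let $k_1<k_2<\cdots$ be the distinct weights of perfect matchings. They proved that $k_\ell$ is the minimum weight of a perfect matching containing a suitable set of at most $2(\ell-1)$ edges, or at most $\ell-1$ edges in bipartite graphs. Trying all such sets takes time $n^{\bigO(\ell)}$, even for binary weights. Both bounds on the number of edges are tight. To our knowledge, no algorithm with a better dependence on $\ell$ was known for binary weights, not even a randomized one for bipartite graphs.

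Our main result (Theorem~\ref{thm:main}) is a randomized algorithm for bipartite graphs with running time $\poly(n,\ell,\log W)$, where $W$ bounds the absolute values of the weights. In particular, the problem is solvable in polynomial time for every polynomially bounded $\ell$, and not just for constant $\ell$. This contains the polynomial-time algorithm for unary bipartite EWPM as a special case.

The algorithm computes the $\ell$ lowest terms of the usual generating determinant by Gaussian elimination on sparse polynomials. The difficulty is that the intermediate minors may have exponentially many terms of low degree. We therefore give every minor its own precision, determined by a shortest-path distance. The triangle inequality shows that this precision suffices, and an exchange argument shows that at most $\ell^2$ terms survive in each minor.

We do not obtain the same theorem for all graphs. For general graphs we give an approximation scheme for $k_\ell-k_1$, and an exact algorithm that is polynomial unless very many weights lie just above $k_\ell$ (Theorem~\ref{thm:general}). We also observe that the deterministic algorithm of~\cite{EHTW} can be sped up from $\bigO(m^{2(\ell-1)})$ to $\bigO(n^{2(\ell-1)})$ matching computations for fixed $\ell$, where $m$ is the number of edges (Proposition~\ref{prop:branch}).

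\subsection{Next-to-Optimal Problems}

The methods of Murty~\cite{Murty} and Lawler~\cite{Lawler} list the best perfect matchings one at a time with polynomial delay. They do not solve our problem, because exponentially many matchings can share a weight. B\'erczi, Csapl\'ar, and Yamaguchi~\cite{BCY} recently revisited the edge-fixing approach of~\cite{EHTW}. They showed that in non-bipartite graphs, fixing a single edge may change neither the minimum nor the maximum weight, even when the two differ.

The analogous question for Subset Sum is to list all subset sums below a threshold in time polynomial in their number. Here the textbook dynamic program already works, and faster algorithms were given by Bringmann and Nakos~\cite{BN}. The dynamic program is efficient because every partial solution is itself a solution. This fails for perfect matchings, and Lemma~\ref{lem:few} is our substitute.

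\subsection{Further Related Work on EM}

Two recent preprints concern the derandomization of EM.
\begin{itemize}
\item Du~\cite{Du} claims a deterministic polynomial-time algorithm for bipartite EM. We do not use this claim.
\item Goel~\cite{Goel} derives a deterministic $2^{n^{o(1)}}$-time algorithm for EM from the circuit lower bounds for the permanent announced in November 2026. We combine his identity test with our algorithm in Corollary~\ref{cor:pit}.
\end{itemize}
Neither result gives a bound in terms of $\ell$ for binary weights. Conversely, every instance of EM has at most $n/2+1$ distinct weights. Hence any deterministic version of Theorem~\ref{thm:main} would in particular have to solve bipartite EM in polynomial time.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls standard tools. In Section~\ref{sec:bip}, we prove the main theorem and its deterministic variants. Section~\ref{sec:general} treats general graphs. Section~\ref{sec:final} gives a consequence for cycle problems and states what remains open.

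\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges that has a perfect matching. The weights $w:E\to\Z$ satisfy $|w(e)|\le W$. We write $[h]=\{1,\dots,h\}$, and $\delta(B)$ for the set of edges with exactly one endpoint in $B\subseteq V$.

\begin{definition}
Let $k_1<k_2<\cdots$ be the distinct weights of the perfect matchings of $G$, with $k_\ell=\infty$ if there are fewer than $\ell$. A perfect matching of weight $k_\ell$ is called \emph{$\ell$-th smallest}. The \emph{excess} of a perfect matching $M$ is $w(M)-k_1$. We put $\kappa_\ell=k_\ell-k_1$ and denote the set of all excesses by $K$.
\end{definition}

Note that $0\in K\subseteq[0,nW]$. Our randomized algorithms are correct with probability at least $3/4$, which can be amplified by repetition.

\subsection{Bipartite Matchings and Cycle Sums}
\label{ssec:cycles}

A \emph{cycle sum} of a digraph is a possibly empty union of vertex-disjoint directed cycles, viewed as a set of arcs.

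Let $G$ be bipartite with sides $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$, numbered so that the edges $a_ib_i$ form a minimum-weight perfect matching. The Hungarian method finds this matching in $\bigO(n^3)$ operations, together with integers $y_v$ such that
\[
c(i,j):=w(a_ib_j)-y_{a_i}-y_{b_j}
\]
is non-negative for every edge $a_ib_j$ and zero for $i=j$. Let $D$ be the digraph on $[r]$ that has an arc $(i,j)$ of length $c(i,j)$ for every edge $a_ib_j$ with $i\neq j$. A perfect matching is a permutation of $[r]$, and the non-trivial cycles of this permutation form a cycle sum of $D$. This is a bijection under which excess equals length. Thus $K$ is the set of lengths of cycle sums of $D$.

\subsection{Determinants}
\label{ssec:det}

Introduce a variable $x_{ij}$ for every arc, and one further variable $t$. Let $X$ be the $r\times r$ matrix with $X_{ii}=1$, with $X_{ij}=x_{ij}t^{c(i,j)}$ for every arc $(i,j)$, and with zeros elsewhere. By the Leibniz formula,
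\[
\det X=\sum_{Z\text{ cycle sum}}\pm\, t^{c(Z)}\prod_{(i,j)\in Z}x_{ij}\;=:\;\sum_{\kappa\ge0}f_\kappa(x)\,t^\kappa .
\]
Distinct cycle sums give distinct monomials. So, over any field, $f_\kappa$ is non-zero if and only if $\kappa\in K$, and it has degree at most $r$.

For $0\le h<r$ and $i,j>h$, let $P^h_{ij}$ be the minor of $X$ with rows $1,\dots,h,i$ and columns $1,\dots,h,j$. Put $\Delta_0=1$ and $\Delta_h=P^{h-1}_{hh}$. Then $P^0_{ij}=X_{ij}$ and $\Delta_r=\det X$. The fraction-free elimination of Bareiss~\cite{Bareiss} rests on Sylvester's identity
\begin{equation}
\label{eq:sylvester}
\Delta_{h-1}\,P^h_{ij}=\Delta_h\,P^{h-1}_{ij}-P^{h-1}_{ih}\,P^{h-1}_{hj}
\qquad(1\le h<i,j).
\end{equation}

We also use the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}: a non-zero polynomial of degree at most $r$ over $\F_p$ vanishes at a uniformly random point with probability at most $r/p$.

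\subsection{Dual Solutions in General Graphs}

In any graph, the weighted matching algorithm of Edmonds (see~\cite[Chapter~26]{Schrijver}) computes in polynomial time a minimum-weight perfect matching and an optimal dual solution with laminar support. In the form we need, it yields a laminar family $\B$ of odd sets of size at least three, rationals $z_B>0$ for $B\in\B$, and reduced costs $c_e\ge0$ for $e\in E$, such that every perfect matching $M$ satisfies
\begin{equation}
\label{eq:dual}
w(M)-k_1=\sum_{e\in M}c_e+\sum_{B\in\B}z_B\bigl(|M\cap\delta(B)|-1\bigr).
\end{equation}
All terms on the right are non-negative, and $|\B|\le n/2$.

\section{$\ell$-th Smallest Perfect Matchings in Bipartite Graphs}
\label{sec:bip}

\begin{theorem}[$\ell$-th Smallest PM in Bipartite Graphs]
\label{thm:main}
There is a randomized algorithm that, given a weighted bipartite graph and $\ell\ge1$, computes $k_1,\dots,k_\ell$ and, if $k_\ell<\infty$, an $\ell$-th smallest perfect matching. It uses
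\[
\bigO\bigl((m+\log(nW))\,n^3\ell^4\log(2\ell)\bigr)
\]
operations on integers with $\bigO(\log(n\ell W))$ bits.
\end{theorem}

The dependence on $\ell$ is best possible up to the value of the exponent. Given a Subset Sum instance with $N$ positive items and target $T$, take one four-cycle per item. Give one of its edges the value of the item and the other three weight $0$. The weights of the perfect matchings are the subset sums, so binary search over $\ell\le T+1$ decides the instance. A running time of $\ell^{1-\varepsilon}\poly(n,\log W)$ would therefore solve Subset Sum in time $T^{1-\varepsilon}\poly(N,\log T)$. This contradicts the randomized Strong Exponential Time Hypothesis by a theorem of Abboud, Bringmann, Hermelin, and Shabtay~\cite{ABHS}.

The following example shows what an algorithm has to cope with. Let $N=4^q$, and let $D$ consist of $s$ disjoint cycles of length $N$ and one further component. This component is a directed cycle of length $sN+1$ in which $q$ arcs have a parallel detour, longer by $1,2,\dots,2^{q-1}$ respectively. For $\ell=s+1$ we have $\kappa_\ell=sN$. One must fix $s$ edges to make this weight the minimum. Moreover, it is followed immediately by $2^q$ further weights, all within a relative distance of $2^{-q}$. These cannot be separated from $\kappa_\ell$ by rounding to polynomial precision, and they fill all residue classes modulo any number up to $2^q$.

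\subsection{Proof of Theorem~\ref{thm:main}}

We use the notation of Sections~\ref{ssec:cycles} and~\ref{ssec:det}. Fix an integer threshold $T\ge0$. Our aim is to compute the terms of $\det X$ of degree at most $T$ in $t$.

Let $d(i,j)$ be the minimum of $T+1$ and the length of a shortest directed path from $i$ to $j$ in $D$. Then $d$ satisfies the triangle inequality, and $d(i,i)=0$. For a polynomial $p$ in $t$, let $[p]_\tau$ be the sum of its terms of degree at most $\tau$. We define
\[
\tau_{ij}:=T-d(j,i),\qquad \tP^h_{ij}:=\bigl[P^h_{ij}\bigr]_{\tau_{ij}},\qquad \tD_h:=[\Delta_h]_T .
\]
Note the order of the indices: the minor $P^h_{ij}$ describes paths from $i$ to $j$, and its precision is reduced by the cost of returning from $j$ to $i$. Since $\tau_{hh}=T$, we have $\tD_h=\tP^{h-1}_{hh}$.

We first show that the truncated minors are sparse.

\begin{lemma}
\label{lem:few}
Suppose that $t^s$ has a non-zero coefficient in $P^h_{ij}$. Then $s\ge d(i,j)$. If moreover $s\le\tau_{ij}$, then
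\[
s+d(j,i)=\kappa+\kappa'\qquad\text{for some }\kappa,\kappa'\in K\cap[0,T].
\]
In particular, $\tP^h_{ij}$ has at most $|K\cap[0,T]|^2$ terms as a polynomial in $t$.
\end{lemma}

\begin{proof}
If $i=j$, then $P^h_{ij}$ is a principal minor, and $s$ is the length of a cycle sum. We take $\kappa=s$ and $\kappa'=0$.

Let $i\ne j$. A term in the Leibniz expansion of $P^h_{ij}$ is a bijection from $[h]\cup\{i\}$ to $[h]\cup\{j\}$. After discarding its fixed points, it is an arc set $Z$ consisting of a directed path from $i$ to $j$ and of directed cycles, all vertex-disjoint. Some such $Z$ has length $s$. As lengths are non-negative, $s\ge d(i,j)$.

Assume now that $s+d(j,i)\le T$. Then $d(j,i)\le T$, so $D$ contains a path $Q$ from $j$ to $i$ of length $d(j,i)$. Consider the multiset union of $Z$ and $Q$. In it, every vertex has equal in-degree and out-degree, and this common degree is at most two. Add loops of length zero until all degrees are exactly two. Reading each arc or loop $(u,v)$ as the edge $a_ub_v$ gives a $2$-regular bipartite multigraph. Its components are even cycles, so it splits into two perfect matchings. Thus the union of $Z$ and $Q$ splits into two cycle sums of $D$. Their lengths $\kappa$ and $\kappa'$ are non-negative and add up to $s+d(j,i)\le T$.
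\end{proof}

Next, we show that the discarded terms never influence the retained ones.

\begin{lemma}
\label{lem:precision}
Let $1\le h<i,j$ and $\tau_{ij}\ge0$. Then
\begin{equation}
\label{eq:truncated}
\tD_{h-1}\,\tP^h_{ij}\equiv\tD_h\,\tP^{h-1}_{ij}-\tP^{h-1}_{ih}\,\tP^{h-1}_{hj}\pmod{t^{\tau_{ij}+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We compare with~\eqref{eq:sylvester}. Since $\tau_{ij}\le T$, each of $\Delta_{h-1}$, $\Delta_h$, $P^h_{ij}$, and $P^{h-1}_{ij}$ agrees with its truncation modulo $t^{\tau_{ij}+1}$. For the remaining product, we omit the superscript $h-1$ and write
\[
P_{ih}P_{hj}-\tP_{ih}\tP_{hj}=(P_{ih}-\tP_{ih})\,P_{hj}+\tP_{ih}\,(P_{hj}-\tP_{hj}).
\]
By the first assertion of Lemma~\ref{lem:few}, every exponent in the first summand is larger than
\[
T-d(h,i)+d(h,j)\ \ge\ T-d(j,i),
\]
where we used $d(h,i)\le d(h,j)+d(j,i)$. Likewise, every exponent in the second summand is larger than
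\[
d(i,h)+T-d(j,h)\ \ge\ T-d(j,i),
\]
where we used $d(j,h)\le d(j,i)+d(i,h)$. Hence both summands vanish modulo $t^{\tau_{ij}+1}$.
\end{proof}

Now substitute for the variables $x$ a point $\xi$ with coordinates in a commutative ring $R$. We call $\xi$ \emph{regular} if the coefficient of $t^0$ in $\Delta_h(\xi)$ is invertible in $R$ for every $h<r$.

\begin{lemma}
\label{lem:eval}
Given $T$, an integer $L\ge1$, and a regular point $\xi$, a deterministic procedure either outputs $\sum_{\kappa\le T}f_\kappa(\xi)\,t^\kappa$ or aborts. It aborts only if $|K\cap[0,T]|>L$. It uses $\bigO(r^3L^4\log(2L))$ operations on exponents and elements of $R$, including zero tests. It divides only by the coefficients of $t^0$ in the $\Delta_h(\xi)$.
\end{lemma}

\begin{proof}
Compute all distances $d(i,j)$. We store each polynomial in $t$ as a search tree of its non-zero terms, and compute the polynomials $\tP^h_{ij}(\xi)$ for $h=0,1,\dots,r-1$. For $h=0$ they are truncated entries of $X(\xi)$, and for $\tau_{ij}<0$ they are zero.

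Otherwise, let $U$ be the right-hand side of~\eqref{eq:truncated} at $\xi$, truncated at degree $\tau_{ij}$. The constant term $\alpha_0$ of $\tD_{h-1}(\xi)$ is invertible, so $\tD_{h-1}(\xi)$ is a unit modulo $t^{\tau_{ij}+1}$. By Lemma~\ref{lem:precision}, $\tP^h_{ij}(\xi)$ is therefore the unique polynomial of degree at most $\tau_{ij}$ whose product with $\tD_{h-1}(\xi)$ is congruent to $U$.

We find it by long division, starting at the lowest degree. While $U\ne0$, let $\alpha t^s$ be the lowest term of $U$, append $(\alpha/\alpha_0)t^s$ to the quotient, and replace $U$ by
\[
\bigl[\,U-(\alpha/\alpha_0)\,t^s\,\tD_{h-1}(\xi)\,\bigr]_{\tau_{ij}} .
\]
The exponent $s$ increases strictly, so each iteration produces a new non-zero term of $\tP^h_{ij}(\xi)$. We abort if a quotient acquires more than $L^2$ terms. Substituting $\xi$ cannot create new exponents, so Lemma~\ref{lem:few} gives $|K\cap[0,T]|>L$ in that case.

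If no abort occurs, we output $\tD_r(\xi)$. Every stored minor has at most $L^2$ terms. Forming $U$ and dividing thus take $\bigO(L^4)$ tree operations for each of the $\bigO(r^3)$ triples $(h,i,j)$.
\end{proof}

It remains to choose $\xi$ and to search for the right threshold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the smallest prime with $p\ge4r\bigl(\ell+(m+1)(r+1)\bigr)$, and choose the coordinates of $\xi$ uniformly and independently from $\F_p$. Assume for the moment that $\xi$ is regular and that $f_{\kappa_i}(\xi)\neq0$ for all $i\le\ell$ with $\kappa_i<\infty$.

To test a threshold $T$, run Lemma~\ref{lem:eval} with $L=\ell$. Accept if the procedure aborts or if its output has at least $\ell$ terms. If $T<\kappa_\ell$, then $|K\cap[0,T]|<\ell$, and the test rejects. If $T\ge\kappa_\ell$, then the procedure aborts or its output contains the exponents $\kappa_1,\dots,\kappa_\ell$, and the test accepts.

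If the test rejects $T=nW$, then $k_\ell=\infty$, and the output lists all of $K$. Otherwise, binary search finds $\kappa_\ell$ with $\bigO(\log(nW))$ tests. At $T=\kappa_\ell$ the procedure does not abort, and its output reveals $\kappa_1,\dots,\kappa_\ell$.

To find a matching, go through the arcs in a fixed order. For each arc, set its coordinate in $\xi$ to zero and rerun the procedure with $T=\kappa_\ell$. Keep the change if the coefficient of $t^{\kappa_\ell}$ is still non-zero, and undo it otherwise. Consider the ideal run, in which an arc is deleted exactly if a cycle sum of length $\kappa_\ell$ remains without it. At the end of this run, the remaining arcs contain such a cycle sum, and every one of them lies in all such cycle sums. So they form a cycle sum of length $\kappa_\ell$, which corresponds to an $\ell$-th smallest perfect matching.

The full arc set and the arc sets tested in the ideal run are at most $m+1$ sets, and they do not depend on $\xi$. The algorithm is correct and follows the ideal run unless one of the following polynomials vanishes at $\xi$:
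\begin{itemize}
\item one of the polynomials $f_{\kappa_i}$ with $i\le\ell$ and $\kappa_i<\infty$;
\item the restriction of $f_{\kappa_\ell}$ to one of these arc sets, provided that this restriction is non-zero;
\item the restriction to one of these arc sets of the coefficient of $t^0$ in some $\Delta_h$ with $h<r$.
\end{itemize}
Polynomials of the last kind are non-zero, because the empty cycle sum contributes the monomial $1$. In total, there are at most $\ell+(m+1)(r+1)$ non-zero polynomials of degree at most $r$. By the Schwartz--Zippel lemma, the failure probability is at most $1/4$. The running time is dominated by $\bigO(m+\log(nW))$ calls to Lemma~\ref{lem:eval}.
\end{proof}

\subsection{Deterministic Variants}

Randomness entered only through the choice of $\xi$. In planar graphs there is an explicit choice that works.

\begin{corollary}
\label{cor:planar}
In planar bipartite graphs, one can compute $k_1,\dots,k_\ell$, the number of perfect matchings of each of these weights, and an $\ell$-th smallest perfect matching in deterministic time $\poly(n,\ell,\log W)$.
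\end{corollary}

\begin{proof}
By Kasteleyn's theorem~\cite{Kasteleyn}, one can efficiently sign the edges so that all perfect matchings contribute with the same sign to the determinant of the signed biadjacency matrix. Multiply rows by $-1$ to make the diagonal positive. This gives a point $\xi$ with coordinates $\pm1$ at which every cycle sum contributes to $\det X$ with sign $+1$. A cycle sum inside $[h]$ has the same sign in $\Delta_h$ as in $\det X$.

Hence $\xi$ is regular over $\Q$, and $f_\kappa(\xi)$ is the number of perfect matchings of excess $\kappa$. Both properties persist in the subgraphs obtained by setting coordinates to zero. The coefficients arising in Lemma~\ref{lem:eval} are integers of absolute value at most $3(r!)^2$. So the algorithm of Theorem~\ref{thm:main}, run over $\Q$ with this $\xi$, is correct and takes polynomial time.
\end{proof}

For arbitrary bipartite graphs, we obtain a reduction to identity testing. By an \emph{identity test of size $s$}, we mean deciding whether an arithmetic circuit over $\Z$ computes the zero polynomial, where the encoding length of the circuit, the degree of the polynomial, and the bit-length of its coefficients are all at most $s$.

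\begin{corollary}
\label{cor:pit}
The task of Theorem~\ref{thm:main} can be solved in deterministic time $\poly(n,\ell,\log W)$, given an oracle for identity tests of size $\poly(n,\ell)$.
\end{corollary}

\begin{proof}
Replace every arc length $c$ by $(r+1)c+1$. A cycle sum of old length $\kappa$ now has length between $(r+1)\kappa$ and $(r+1)\kappa+r$. All arcs have positive length, so the coefficient of $t^0$ in every $\Delta_h$ is $1$. Thus $\xi=x$ is a regular point over $R=\Z[x]$, and the procedure of Lemma~\ref{lem:eval} needs no divisions.

To test an old threshold $T$, run the procedure with threshold $(r+1)T+r$ and $L=(r+1)\ell$. Record the ring operations as a circuit, and answer the zero tests with the oracle. An abort implies $|K\cap[0,T]|>\ell$. Otherwise, dividing the output exponents by $r+1$ and rounding down gives exactly $K\cap[0,T]$. Binary search and arc deletion then proceed as before.

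Each run creates a circuit of size $\poly(n,\ell)$. Every tested polynomial is a coefficient in a sum of at most three products, whose factors are partial sums of Leibniz expansions. It therefore has degree at most $2r$ and coefficients of absolute value at most $3(r!)^2$.
\end{proof}

Goel~\cite[Theorem~1]{Goel} performs identity tests of size $s$ in deterministic time $2^{s^{o(1)}}$, assuming a superpolynomial circuit lower bound for the permanent whose announced proofs have not yet been refereed. Subject to that bound, Corollary~\ref{cor:pit} gives a deterministic running time of $2^{(n\ell)^{o(1)}}\poly(\log W)$ in bipartite graphs. For $n^{\Omega(1)}\le\ell\le n^{\bigO(1)}$, this improves on $n^{\bigO(\ell)}$.

\section{General Graphs}
\label{sec:general}

Theorem~\ref{thm:main} extends to graphs that are close to bipartite.

\begin{corollary}
If $G$ can be made bipartite by deleting $b$ vertices, then the task of Theorem~\ref{thm:main} can be solved in randomized time $n^{b}\poly(n,\ell,\log W)$.
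\end{corollary}

\begin{proof}
Find such a vertex set by exhaustive search, and enumerate the at most $n^b$ ways of matching its vertices. Each choice leaves a bipartite graph, to which we apply Theorem~\ref{thm:main} with amplified success probability. An $i$-th smallest perfect matching of $G$ restricts to an $i'$-th smallest one of the corresponding bipartite graph, for some $i'\le i$. So all finite values among $k_1,\dots,k_\ell$ appear among the weights found, and one more call yields the matching.
\end{proof}

Without any assumption on the graph, we prove the following. For $0<\varepsilon\le1$, let $\ell_\varepsilon:=|K\cap[0,(1+\varepsilon)\kappa_\ell]|$.

\begin{theorem}[$\ell$-th Smallest PM in General Graphs]
\label{thm:general}
Let $G$ be an arbitrary weighted graph with $k_\ell<\infty$, and let $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] One can find $\ell$ perfect matchings of distinct weights, each of excess at most $(1+\varepsilon)\kappa_\ell$, in randomized time $\poly(n,\ell,1/\varepsilon,\log W)$.
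\item[(b)] One can find perfect matchings of weights $k_1,\dots,k_\ell$ in randomized time $\poly(n,\ell_\varepsilon,1/\varepsilon,\log W)$. The value $\ell_\varepsilon$ need not be known.
\end{enumerate}
Both algorithms are deterministic given an oracle for unary EWPM.
\end{theorem}

The largest excess in (a) lies between $\kappa_\ell$ and $(1+\varepsilon)\kappa_\ell$. By (b), EWPM can be solved in time polynomial in the input size and the total number of distinct weights. That special case also follows from standard sparse interpolation (see e.g.~\cite{KS}), from which we borrow the idea of hashing exponents modulo small primes. The additional ingredient is to round the dual solution, which filters out the heavy matchings.

\subsection{Proof of Theorem~\ref{thm:general}}

By deleting edges one at a time, an oracle for unary EWPM can also be used to find a perfect matching of a given weight.

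\begin{lemma}
\label{lem:window}
Let $T\ge1$ and $0<\eta\le1$ be rationals, and let $L\ge1$ be an integer. With an oracle for unary EWPM, one can compute a set $S\subseteq K\cap[0,(1+\eta)T]$, and a perfect matching for each of its elements, such that $|S|>L$ or $S\supseteq K\cap[0,T]$. The running time is polynomial in $L$, $1/\eta$, and the encoding length of the input.
\end{lemma}

\begin{proof}
Put $\gamma=\eta T/n^2$ and $U=\lfloor n^2/\eta\rfloor$, and write $\langle a\rangle=\min\{\lfloor a/\gamma\rfloor,U+1\}$ for $a\ge0$. Rounding the coefficients in~\eqref{eq:dual}, we define
\[
u(M):=\sum_{e\in M}\langle c_e\rangle+\sum_{B\in\B}\langle z_B\rangle\bigl(|M\cap\delta(B)|-1\bigr).
\]
Up to the additive constant $-\sum_B\langle z_B\rangle$, this is the weight of $M$ under the integer edge-weights
\[
u_e:=\langle c_e\rangle+\sum_{B\in\B\,:\,e\in\delta(B)}\langle z_B\rangle\ \le\ n(U+1).
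\]

If $M$ has excess at most $T$, then $u(M)\le T/\gamma$, and hence $u(M)\le U$. Conversely, suppose that $u(M)\le U$. Then no coefficient that was capped at $U+1$ occurs in $u(M)$ with positive multiplicity. The multiplicities add up to at most $n/2+n^2/4\le n^2$, so the excess of $M$ is at most $\gamma(U+n^2)\le(1+\eta)T$. The set $K^*$ of excesses of perfect matchings with $u(M)\le U$ therefore satisfies
\[
K\cap[0,T]\subseteq K^*\subseteq K\cap[0,(1+\eta)T].
\]

For each $q$ among the first $(L+1)^2\lceil\log_2(nW)\rceil+1$ primes, give every edge $e$ the weight $nq\,u_e+(w(e)\bmod q)$. These weights are polynomially bounded. The total weight of a perfect matching $M$ determines both $u(M)$ and $w(M)\bmod q$. For each possible total with $u(M)\le U$, use the oracle to find a perfect matching if there is one. Let $S\subseteq K^*$ be the set of excesses of all matchings found. For each of our primes $q$, the set $S$ meets every residue class modulo $q$ that $K^*$ meets.

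Fix a subset of $K^*$ of size $\min\{|K^*|,L+1\}$. The difference of two of its elements has at most $\log_2(nW)$ prime factors. So its elements are pairwise incongruent modulo one of our primes. It follows that $|S|\ge\min\{|K^*|,L+1\}$, which means that $|S|>L$ or $S=K^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $\ell\ge2$, so that $\kappa_\ell\ge1$. Put $\eta=\varepsilon/3$ and consider the thresholds $T_j=(1+\eta)^j$ for $j=0,1,\dots$. Let $j^*$ be the first index with $T_{j^*}\ge\kappa_\ell$. Then $j^*=\bigO(\varepsilon^{-1}\log(nW))$ and
\[
(1+\eta)T_{j^*}\le(1+\eta)^2\kappa_\ell\le(1+\varepsilon)\kappa_\ell .
\]

For (a), apply Lemma~\ref{lem:window} with $L=\ell-1$ to $T_0,T_1,\dots$, and stop as soon as $|S|\ge\ell$. This happens at index $j^*$ at the latest, so all elements of $S$ are at most $(1+\varepsilon)\kappa_\ell$.

For (b), apply the lemma to each $T_j$ with $L=1,2,4,\dots$ until $|S|\le L$. At that point $S$ contains $K\cap[0,T_j]$. Stop as soon as $S\cap[0,T_j]$ has at least $\ell$ elements, which happens exactly at $j=j^*$. Every set $S$ encountered has at most $\ell_\varepsilon$ elements, so $L$ never exceeds $2\ell_\varepsilon$.

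Finally, the oracle can be implemented in randomized polynomial time~\cite{MVV}.
\end{proof}

\subsection{Branching on Vertices}

The deterministic algorithm of~\cite{EHTW} guesses up to two edges per weight. The complementary slackness argument used there can be arranged so that two vertices suffice. For dense graphs, this halves the coefficient of $\ell$ in the exponent.

\begin{proposition}
\label{prop:branch}
In any weighted graph, one can deterministically find perfect matchings of all finite weights among $k_1,\dots,k_\ell$ with at most $\sum_{j=0}^{\ell-1}\binom{n+1}{2}^j$ calls to Edmonds' algorithm, and polynomial overhead per call.
\end{proposition}

\begin{proof}
We build a search tree of depth $\ell-1$ whose nodes are spanning subgraphs, with root $G$. At a node that has a perfect matching, we record one of minimum weight and compute the representation~\eqref{eq:dual} for this subgraph. The node has the following children.
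\begin{itemize}
\item For each vertex $v$, the child obtained by deleting the edges $e$ at $v$ with $c_e=0$.
\item For each pair $\{u,v\}$ contained in a member of $\B$, the child obtained as follows: let $B$ be the smallest such member, and delete all edges joining $u$ or $v$ to a vertex of $B$.
\end{itemize}
There are at most $\binom{n+1}{2}$ children. By~\eqref{eq:dual}, no child contains a minimum-weight perfect matching of its parent.

Every other perfect matching $M$ of the parent survives in some child. If $c_e>0$ for some $e\in M$, take the child of an endpoint of $e$. Otherwise, two vertices of some $B'\in\B$ are matched outside $B'$. They are then also matched outside the smallest member of $\B$ that contains both, and we take the child of this pair.

Now follow a matching of weight $k_i$ with $i\le\ell$ down the tree. The minimum weight increases strictly in each step, so it reaches $k_i$ after at most $i-1$ steps. Hence the smallest distinct recorded weights are $k_1,k_2,\dots$, up to $k_\ell$.
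\end{proof}

\section{Final Remarks}
\label{sec:final}

The proof of Theorem~\ref{thm:main} works directly with cycle sums of a digraph. Conservative arc lengths can be made non-negative by a potential without changing the length of any cycle. Doubling $\ell$ until the target is reached or the weights are exhausted therefore gives the following.

\begin{corollary}
EWPM in bipartite graphs, and Exact Cycle Sum in digraphs with conservative lengths, can be solved in randomized time polynomial in the input size and in the number of distinct solution weights that do not exceed the target.
\end{corollary}

Two questions remain open. The first is whether $k_\ell$ can be computed exactly in randomized time $\poly(n,\ell,\log W)$ in every graph. Theorem~\ref{thm:general} leaves only the instances in which $k_\ell$ is closely followed by a very large number of other weights. The obstacle to extending our elimination is Lemma~\ref{lem:few}. In a non-bipartite graph, an alternating path and its return path yield a $2$-regular multigraph that may contain odd cycles, and then it does not split into two perfect matchings.

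The second question is whether the problem can be solved deterministically in time $f(\ell)\poly(n,\log W)$ for some function $f$. Our results do not settle this even for bipartite graphs.

\end{document}
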